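\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbb{P}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy growth for the Boussinesq system]
{Large time energy growth for the Boussinesq system by heat smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 76D05; Secondary 35B40}
\keywords{Boussinesq system, energy growth, lower bounds, heat semigroup}

\begin{abstract}
We give an elementary proof of a theorem of Brandolese and Mouzouni: for the Boussinesq system
in~$\R^3$, the $L^p$-norm of the velocity is of exact order $t^{-\frac12(1-3/p)}$, $1<p\le\infty$,
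when the initial temperature has nonzero integral. The lower bound follows from one more application
of the heat semigroup to the integral equation. The proof covers every global solution that is bounded
in Kato's norms, small or not, and it removes the weighted condition on the initial temperature.
\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid that fills the space and is driven by differences of temperature is
modelled by the Boussinesq system. With normalized physical constants, the velocity~$u$, the
temperature~$\theta$ and the pressure~$P$ satisfy
\begin{equation}
\label{B}
\left\{
\begin{aligned}
 &\partial_t \theta +u \cdot \nabla \theta =  \Delta \theta\\
 &\partial_t u +u\cdot\nabla u+\nabla P=\Delta u+\theta e_3\\
 &\nabla\cdot u=0\\
 &u|_{t=0}=u_0,\quad\theta|_{t=0}=\theta_0
\end{aligned}
\right.
\qquad x\in \R^3,\ t>0,
\end{equation}
where $e_3=(0,0,1)$. We write $m=\int\theta_0$ for the total heat.

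When $\theta\equiv0$ these are the Navier--Stokes equations, whose solutions decay for large time;
see Kato~\cite{Kato} and Schonbek~\cite{Sch85}. Buoyancy changes the picture. Brandolese and
Schonbek~\cite{BraS12} discovered that, if $m\ne0$ and the data are small and have suitable pointwise
decay, then for large~$t$
\begin{equation}
\label{rate}
 c\,t^{-\frac12(1-3/p)}\le\|u(t)\|_p\le C\,t^{-\frac12(1-3/p)}.
\end{equation}
The kinetic energy thus grows like $t^{1/2}$. These are the rates of self-similar solutions, whose
existence and stability were studied by Karch and Prioux~\cite{KarP08}.

Brandolese and Mouzouni~\cite[Theorem~4.1]{BraM17} proved \eqref{rate} for all $1<p\le\infty$ when
$\|u_0\|_3+\|\theta_0\|_1$ is small, $u_0\in L^p$ if $p<3$, and
\begin{equation}
\label{weight}
 \int|x|^q\min\{1,|\theta_0(x)|^q\}\dd x<\infty
 \qquad\text{for some $1\le q<3/2$ with $q\le p$}.
\end{equation}
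They left open whether \eqref{weight} is needed. Their proof is the simplest earlier one known to us.
The difficulty is that the linear and nonlinear terms in the integral equation for~$u$ have the same
order in~$t$. In~\cite{BraM17} they are separated in the region $|x|\ge A\sqrt t$, with $A$ large.
This takes a Young inequality outside balls, an induction along the Picard iterates for three exterior
norms, a Duoandikoetxea--Zuazua decomposition of~$\theta_0$, and the far-field expansion of the Oseen kernel.

The purpose of this note is to prove the same theorem, without~\eqref{weight}, using none of these
tools. We \emph{average} $u(t)$ at the scale $A\sqrt t$ instead of restricting it to an exterior region.
That is, we estimate $e^{(T-t)\Delta}u(t)$ in $L^\infty$, with $T=A^2t$. The contribution of the total heat
has size $|m|\,t\,T^{-3/2}$. Each nonlinear term is a divergence, so it carries an extra factor $T^{-1/2}$
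and is $O(t^{3/2}T^{-2})$. The ratio is $O(1/A)$, and no information on the spatial decay of the solution
is required.

Two ideas are kept from~\cite{BraM17}: substituting the temperature equation into the buoyancy term,
and comparing two powers of~$A$. The other ingredients are classical. Lower bounds through low
frequencies go back to Schonbek~\cite{Sch91}, and measuring these frequencies by
$\|e^{\tau\Delta}f\|_\infty$ is the usual description of Besov norms of negative order~\cite{Lem02}.
Subtracting the heat flow from a solution with $L^3$ data to get a field of finite energy is also
standard; see, e.g.,~\cite{SerS17}. Physically, the argument reflects the fact that the impulse of a buoyant
cloud grows at a rate given by its total buoyancy~\cite{Tur57}.

The upper bounds are proved in Lemma~\ref{lem:up} and the lower bounds in Proposition~\ref{pr:low}.
The main result is Theorem~\ref{th:main}.

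\section{The Boussinesq equations and the upper bounds}

Let $u_0\in L^3(\R^3)$ be divergence-free, let $\theta_0\in L^1(\R^3)$, and let $\P$ be the Leray
projector. As in~\cite{BraM17}, we study \eqref{B} in the integral form
\begin{subequations}
\label{IE}
\begin{align}
\label{IEt}
 \theta(t)&=e^{t\Delta}\theta_0-\int_0^t e^{(t-s)\Delta}\nabla \cdot(\theta u)(s)\dd s,\\
\label{IEu}
 u(t)&=e^{t\Delta}u_0-\int_0^t e^{(t-s)\Delta}\P\nabla \cdot(u\otimes u)(s)\dd s
 +\int_0^t e^{(t-s)\Delta}\P(\theta(s) e_3)\dd s.
\end{align}
\end{subequations}
By a \emph{Kato solution} we mean a solution $(u,\theta)\in C([0,\infty),L^3\times L^1)$
of~\eqref{IE} such that
\begin{equation}
\label{M}
 M\equiv\sup_{t>0}\Bigl(\|u(t)\|_3+\sqrt t\,\|u(t)\|_\infty+\|\theta(t)\|_1\Bigr)<\infty.
\end{equation}
The solutions considered in~\cite[Theorem~4.1]{BraM17} are obtained by a fixed point argument when
$\|u_0\|_3+\|\theta_0\|_1<\epsilon$. They are Kato solutions, with $M\le C\epsilon$, by the very
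definition of the space in which they are constructed. We use nothing else about them.

From now on, $C$ denotes constants that depend only on the Lebesgue exponents involved, while the
constants implied by $\lesssim$ may also depend on the solution. Our tools are the heat estimates
\begin{equation}
\label{heat}
 \|\nabla^ke^{\tau\Delta}f\|_p+\|\nabla^ke^{\tau\Delta}\P f\|_p
 \le C\,\tau^{-\frac k2-\frac32(\frac1q-\frac1p)}\|f\|_q,
 \qquad k=0,1,\quad 1\le q\le p\le\infty,
\end{equation}
where the term containing $\P$ is omitted if $p=q=1$ or $p=q=\infty$. The first term is bounded by
Young's inequality. For the second, write $e^{\tau\Delta}\P=e^{\tau\Delta/2}\,\P\,e^{\tau\Delta/2}$
and use the boundedness of $\P$ on $L^r$ for some $r\in[q,p]\cap(1,\infty)$.

We split the velocity as
\[
 u=h+w,\qquad h(t)=e^{t\Delta}u_0 .
\]
Then $\|h(t)\|_3\le M$ and $\|w(t)\|_3\le 2M$. By \eqref{heat} and the density of $L^1\cap L^3$ in $L^3$,
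\begin{equation}
\label{h0}
 \|h(t)\|_3\to0
 \quad\text{and}\quad
 \sqrt t\,\|h(t)\|_\infty\le C\|h(t/2)\|_3\to0
 \qquad\text{as $t\to\infty$}.
\end{equation}

\begin{lemma}
\label{lem:up}
Let $(u,\theta)$ be a Kato solution.
\begin{enumerate}
\item For all $t>0$, $\|w(t)\|_2\le C(M+M^2)\,t^{1/4}$.
\item Let $1<p\le\infty$, and assume that $u_0\in L^p$ if $p<3$. Then
$\|u(t)\|_p\lesssim t^{-\frac12(1-3/p)}$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\ge3$, Part~2 follows from \eqref{M} by interpolation. Let $1<p<3$ and put
$\alpha=\frac32(1-\frac1p)<1$, so that $1-\alpha=-\frac12(1-\frac3p)$. By \eqref{heat} with $q=1$,
the $L^p$-norm of the last term in \eqref{IEu} is at most
\[
 C\int_0^t(t-s)^{-\alpha}\|\theta(s)\|_1\dd s\le CM\,t^{1-\alpha}.
\]
If $p\ge3/2$, then by \eqref{heat} with $q=3/2$ that of the nonlinear term is at most
\[
 C\int_0^t(t-s)^{-\alpha}\|u(s)\|_3^2\dd s\le CM^2\,t^{1-\alpha}.
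\]
Taking $p=2$ gives Part~1. Since $\|h(t)\|_p\le\|u_0\|_p$, we also get
\begin{equation}
\label{up}
 \|u(t)\|_p\lesssim(1+t)^{-\frac12(1-3/p)}\quad\text{for all $t>0$},
 \qquad\text{if $3/2\le p<3$ and $u_0\in L^p$}.
\end{equation}
Finally, let $1<p<3/2$. Then $2<2p<3$ and $u_0\in L^p\cap L^3\subset L^{2p}$, so \eqref{up} holds with
$2p$ in place of~$p$. By \eqref{heat} with $q=p$, the $L^p$-norm of the nonlinear term is now at most
\[
 C\int_0^t(t-s)^{-1/2}\|u(s)\|_{2p}^2\dd s\lesssim t^{1/2}(1+t)^{-1+\frac3{2p}}\le(1+t)^{1-\alpha}.
 \qedhere
\]
\end{proof}

\section{Analysis of the solution at the scale $A\sqrt t$}

We measure the size of the nonlinear terms by
\[
 D=\limsup_{t\to\infty}\;t^{-3/2}\int_0^t\Bigl(\|w(s)\|_2^2+t\,\|(\theta u)(s)\|_1\Bigr)\dd s .
\]
This number is finite, because $\|w(s)\|_2^2\lesssim s^{1/2}$ by Lemma~\ref{lem:up} and
$\|(\theta u)(s)\|_1\le M^2s^{-1/2}$ by~\eqref{M}.

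\begin{proposition}
\label{pr:low}
Let $\gamma=\frac23(4\pi)^{-3/2}$. There is an absolute constant $C_0$ such that, for every Kato
solution, every $1<p\le\infty$ and every $A\ge2$,
\begin{equation}
\label{low}
 \liminf_{t\to\infty}\;t^{\frac12(1-3/p)}\|u(t)\|_p
 \ge A^{-3+3/p}\Bigl(\gamma|m|-\frac{C_0D}{A}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $A$ and let $T=A^2t$, so that $T-s\ge3T/4$ for $0\le s\le t$. Apply $e^{(T-t)\Delta}$
to~\eqref{IEu}, and replace $\theta(s)$ by its expression~\eqref{IEt}. This gives
\begin{equation}
\label{id}
 e^{(T-t)\Delta}u(t)=t\,e^{T\Delta}\P(\theta_0e_3)+R,
\end{equation}
where
\[
 R=h(T)-\int_0^te^{(T-s)\Delta}\P\nabla\cdot(u\otimes u)(s)\dd s
 -\int_0^t\!\!\int_0^se^{(T-r)\Delta}\P\bigl[\nabla\cdot(\theta u)(r)\,e_3\bigr]\dd r\dd s .
\]
We estimate the three terms of \eqref{id} in $L^\infty$, after multiplication by $T^{3/2}/t$.

\smallskip
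\emph{The linear term.} The field $e^{T\Delta}\P(\theta_0e_3)$ has an integrable Fourier transform, hence
is continuous. We evaluate its third component at the origin. With
$\widehat\theta_0(\xi)=\int e^{-ix\cdot\xi}\theta_0(x)\dd x$, dominated convergence gives, as $T\to\infty$,
\[
 T^{3/2}\bigl[e^{T\Delta}\P(\theta_0e_3)\bigr]_3(0)
 =\frac1{(2\pi)^3}\int\Bigl(1-\frac{\xi_3^2}{|\xi|^2}\Bigr)e^{-|\xi|^2}\,
 \widehat\theta_0\Bigl(\frac\xi{\sqrt T}\Bigr)\dd\xi\longrightarrow\gamma m .
\]
Therefore
\begin{equation}
\label{e1}
 \liminf_{t\to\infty}\;\frac{T^{3/2}}t\,\bigl\|t\,e^{T\Delta}\P(\theta_0e_3)\bigr\|_\infty\ge\gamma|m|.
\end{equation}

\smallskip
\emph{The remainder.} Write $u\otimes u=w\otimes w+(u\otimes h+h\otimes w)$. The term in parentheses has
$L^{3/2}$-norm at most $3M\|h\|_3$. We apply \eqref{heat} with $k=1$ and $p=\infty$, taking $q=3/2$
for this term and $q=1$ for $w\otimes w$ and $\theta u$:
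\[
 \|R\|_\infty\le\|h(T)\|_\infty+\frac{CM}{T^{3/2}}\int_0^t\|h(s)\|_3\dd s
 +\frac C{T^2}\int_0^t\Bigl(\|w(s)\|_2^2+t\,\|(\theta u)(s)\|_1\Bigr)\dd s .
\]
After multiplication by $T^{3/2}/t=A^2\sqrt T$, the first two terms on the right tend to zero by~\eqref{h0}.
In the third, the factor before the integral becomes $CA^{-1}t^{-3/2}$. Therefore
\begin{equation}
\label{e2}
 \limsup_{t\to\infty}\;\frac{T^{3/2}}t\,\|R\|_\infty\le\frac{C_0D}A .
\end{equation}

\smallskip
\emph{The left-hand side.} H\"older's inequality gives
$\|e^{\tau\Delta}f\|_\infty\le(4\pi\tau)^{-\frac3{2p}}\|f\|_p$. Since $4\pi(T-t)\ge T$, we obtain
\begin{equation}
\label{e3}
 \frac{T^{3/2}}t\,\|e^{(T-t)\Delta}u(t)\|_\infty\le A^{3-3/p}\;t^{\frac12(1-3/p)}\|u(t)\|_p .
\end{equation}
Inserting \eqref{e1}, \eqref{e2} and \eqref{e3} in \eqref{id} proves \eqref{low}.
\end{proof}

\section{Large time growth and decay of the $L^p$-norms}

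\subsection{The main result}

The following theorem contains~\cite[Theorem~4.1]{BraM17}. It assumes neither \eqref{weight} nor any
smallness.

\begin{theorem}
\label{th:main}
Let $1<p\le\infty$ and let $(u,\theta)$ be a Kato solution. If $p<3$, assume also that $u_0\in L^p(\R^3)$.
Then there are $c_1,c_2,t_0>0$ such that
\begin{equation}
\label{main}
 c_1\Bigl|\int\theta_0\Bigr|\,t^{-\frac12(1-3/p)}\le\|u(t)\|_p\le c_2\,t^{-\frac12(1-3/p)}
 \qquad\text{for all $t\ge t_0$}.
\end{equation}
Consequently $\|u(t)\|_p\to0$ if $p>3$, whereas $\|u(t)\|_p\to\infty$ if $p<3$ and $\int\theta_0\ne0$.
\end{theorem}

\begin{proof}
The upper bound is Part~2 of Lemma~\ref{lem:up}. The lower bound is trivial if $m=0$. If $m\neq0$, take
$A=2+2C_0D/(\gamma|m|)$ in Proposition~\ref{pr:low}. The right-hand side of \eqref{low} is then at least
$\frac\gamma2|m|A^{-3+3/p}$, so the lower bound holds for large $t$ with $c_1=\frac\gamma4A^{-3+3/p}$.
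\end{proof}

\subsection{Two complements}

Neither of the following remarks is needed for Theorem~\ref{th:main}.

\begin{remark}[A universal constant for small solutions]
As in~\cite{BraM17}, the constant $c_1$ obtained above depends on the solution. If $M$ is smaller than an
absolute constant, one can take $c_1=\gamma/32$ for all~$p$. To see this, write
$u\otimes u=u\otimes h+u\otimes w$. Then \eqref{IE}, \eqref{M} and \eqref{heat} give
\begin{align*}
 \|\theta(t)\|_1&\le\|e^{t\Delta}\theta_0\|_1+CM\int_0^t\frac{\|\theta(s)\|_1}{\sqrt{s(t-s)}}\dd s,\\
 \|w(t)\|_2&\le C\int_0^t\frac{\|\theta(s)\|_1+M\|h(s)\|_3}{(t-s)^{3/4}}\dd s
 +CM\int_0^t\frac{\|w(s)\|_2}{\sqrt{s(t-s)}}\dd s .
\end{align*}
The numbers $a=\limsup_{t\to\infty}\|\theta(t)\|_1$ and $b=\limsup_{t\to\infty}t^{-1/4}\|w(t)\|_2$ are
finite. Substitute $s=t\sigma$, and use Fatou's lemma, \eqref{h0} and the classical limit
$\|e^{t\Delta}\theta_0\|_1\to|m|$. We get $a\le|m|+CMa$ and $b\le Ca+CMb$, hence $a+b\le C|m|$ for
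small~$M$. As $|m|\le M$, it follows that $D\le C(b^2+Ma)\le CM|m|$. So for small $M$ and $A=2$,
the right-hand side of \eqref{low} is at least $\gamma|m|/16$.
\end{remark}

\begin{remark}[Weak solutions with large data]
Let $u_0\in L^2$ be divergence-free and let $\theta_0\in L^1\cap L^2$, both of any size.
By~\cite[Theorem~2.2(a)]{BraS12}, there is a global weak solution of~\eqref{B} such that
\[
 \|u(t)\|_2\lesssim(1+t)^{1/4},\qquad\|\theta(t)\|_2\lesssim(1+t)^{-3/4}.
\]
It satisfies \eqref{IE} by Duhamel's formula, since $u\otimes u$ and $\theta u$ are locally bounded in time
with values in~$L^1$. The proof of Proposition~\ref{pr:low} applies to it without any splitting of
$u\otimes u$, if $w$ is replaced by $u$ in the definition of~$D$. Indeed, $D$ is finite because
$\|u(s)\|_2^2\lesssim(1+s)^{1/2}$ and $\|(\theta u)(s)\|_1\lesssim(1+s)^{-1/2}$, and moreover
$\sqrt T\,\|h(T)\|_\infty\le CT^{-1/4}\|u_0\|_2\to0$. Hence, if $m\ne0$, the kinetic energy of this weak
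solution is of exact order~$t^{1/2}$. Such an extension of the lower bound was expected in~\cite{BraS12}.
\end{remark}

\end{document}
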